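\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Quadrature domains by completing a square]
{Quadrature domains for the Helmholtz equation by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kow, Larson, Salo and Shahgholian proved that, at low frequency, a
concentrated positive measure has a quadrature domain for the Helmholtz
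equation which is connected and has real-analytic boundary. We give a short
proof of their theorem. The domain, its shape and its regularity all come from
one quadratic equation in a Banach algebra of power series, which is solved by
contraction. No partial balayage, Runge approximation or regularity theory for
free boundaries is needed.
\end{abstract}

\keywords{quadrature domain; Helmholtz equation; metaharmonic functions;
Fischer decomposition}
\subjclass[2020]{35J05; 35R35; 31B20}
\maketitle

\tableofcontents

\section{Introduction and main result}

\subsection{Background}

The integral of a harmonic function over a ball is a fixed multiple of its
value at the center. A quadrature domain is an open set with the same property,
except that the point evaluation is replaced by integration against a measure
$\mu$ supported inside the set. The standard way to construct such a set from
$\mu$ is to solve an obstacle problem, or equivalently to perform partial
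balayage; see \cite{Sak82,Gus90}.

Motivated by non-scattering phenomena, Kow, Larson, Salo and Shahgholian
\cite{KLSS} introduced the corresponding notion for the operator $\Delta+k^2$
and proved an existence theorem for concentrated measures. Gardiner and
Sj\"odin \cite{GS} then gave a potential theoretic treatment of partial
balayage for this operator which covers many more measures, and Kow, Salo and
Shahgholian \cite{KSS} constructed quadrature domains by minimizing a
functional. Each of these methods first produces a weak solution of a free
boundary problem, and leaves the regularity of the boundary to a separate
theory. Here we prove the existence theorem of \cite{KLSS} by constructing the
analytic boundary directly.

\subsection{Notation}

As in the construction in \cite{KLSS}, the dimension is $n\ge2$. We write $B_r$
for the open ball of radius $r$ about the origin of $\mR^n$, and
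$S=\partial B_1$. We put
\[
L=\Delta+k^2,\qquad R(n,k)=\tfrac12\, j_{\frac{n-2}{2},1}\,k^{-1},
\]
where $j_{\alpha,1}$ is the first positive zero of the Bessel function
$J_\alpha$. Equations and inequalities involving $L$ hold in the sense of
distributions. Solutions of $Lh=0$ are called metaharmonic.

\subsection{Main result}

\begin{defn}[\cite{KLSS}]
Let $\mu$ be a finite measure with compact support. A bounded open set
$D\supset\supp(\mu)$ is a \emph{$k$-quadrature domain} for $\mu$ if
$\int_D w\,dx=\int w\,d\mu$ for every metaharmonic $w\in L^1(D)$.
\end{defn}

The following statement contains \cite[Theorem~1.6]{KLSS} and its more precise
form \cite[Theorem~7.1]{KLSS}. Centering the ball at the origin costs nothing,
since the problem is translation invariant.

\begin{thm}\label{thm:main}
There is a dimensional constant $c_n>0$ with the following property. Suppose
that $\mu$ is a positive measure supported in $B_\epsilon$ and that
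\begin{equation}\label{eq:hyp}
0<k<c_n\,\mu(\mR^n)^{-1/n},\qquad 0<\epsilon<c_n\,\mu(\mR^n)^{1/n}.
\end{equation}
Then $\mu$ has a $k$-quadrature domain of the form
\begin{equation}\label{eq:graph}
D=\{s\theta:\theta\in S,\ 0\le s<r(\theta)\},\qquad
r\colon S\to(0,R(n,k))\ \text{real-analytic}.
\end{equation}
In particular, $D$ is connected, $\partial D$ is real-analytic and
$\overline D\subset B_{R(n,k)}$. Furthermore,
\begin{equation}\label{eq:ineq}
\int_D w\,dx\ge\int w\,d\mu\qquad
\text{if $w\in L^1(D)\cap L^1(\mu)$ and $Lw\ge0$ in $D$.}
\end{equation}
\end{thm}

\begin{rem}\label{rem:rep}
Since $\mu$ may be singular, the values of $w$ on null sets matter in
\eqref{eq:ineq}. As usual, a subsolution is identified with its canonical
upper semicontinuous representative, whose value at a point is the limit of its
averages over small balls centered there.
\end{rem}

The idea of the proof is as follows. We need a domain $D$ and a solution
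$u\ge0$ of $Lu=1-\mu$ in $D$ which vanishes together with its gradient on
$\partial D$. After scaling, $D$ should be close to $B_1$. We take an explicit
solution $U$ of $LU=1-\mu$ in a larger ball, and look for a metaharmonic
function $h$ in that ball such that
\begin{equation}\label{eq:idea}
U-h=a\,(t+g)^2\quad\text{near }S,\qquad t=|x|^2-1.
\end{equation}
Here $a>0$ is known, and $g$ is a small unknown analytic function. A square is
non-negative, and its gradient vanishes wherever it does. Thus \eqref{eq:idea}
gives the sign of $u=U-h$ near $S$, both boundary conditions, and an analytic
equation $t+g=0$ for $\partial D$. The unknown domain does not occur in
\eqref{eq:idea}, and neither does any derivative of $g$. The linearized
equation only asks us to divide an analytic function by $t$ with a metaharmonic
remainder, and this can be done by an explicit formula.

For comparison, the proof in \cite[\S\S4--7]{KLSS} develops the existence,
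structure and iteration of partial balayage. It obtains \eqref{eq:ineq} from an
$L^1$ approximation theorem for subsolutions, on which \cite{GS} also relies.
It then shows that $\partial D$ is Lipschitz by moving planes, $C^1$ by
Caffarelli's theory \cite{Caf77}, and analytic by the theorem of Kinderlehrer
and Nirenberg \cite{KN77}. We use none of these steps. Our tools are the
contraction principle, Cauchy's estimates, basic properties of subharmonic
functions, and two textbook facts stated at the start of \S\ref{sec:division}.
The argument exploits the smallness in \eqref{eq:hyp}, so it does not replace
balayage for the more general measures of \cite{GS}.

Several of the ideas have earlier sources. Perturbing a known body is a
classical method in inverse potential theory; see Isakov \cite{Isa90}, and
Prilepko \cite{Pri65} for metaharmonic potentials. In the plane one can perturb
a conformal map, as done by Cherednichenko \cite{Che96} and recently, in a
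Wiener space, by Ramos \cite{Ram26}. Our division result is a Helmholtz version
of the Fischer decomposition of analytic functions, and its term by term proof
is in the spirit of Khavinson and Shapiro \cite{KS92} and Render \cite{Ren08}.
That decomposition also appears in the work of C\^ote and Laurent \cite{CL} on
nonlinear elliptic equations. Weighted $\ell^1$ algebras of power series are
familiar from the proof of the Weierstrass division theorem in \cite{GR71}.
What we add is the reduction of the free boundary problem to the algebraic
equation \eqref{eq:idea}, together with an algebra in which it can be solved in
every dimension.

\subsection{Organization}

In \S\ref{sec:criterion} we show that a non-negative solution of $Lu=1-\mu$
which is a square near $\partial D$ yields \eqref{eq:ineq}. The algebra and the
division result are in \S\ref{sec:division}, and Theorem~\ref{thm:main} is
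proved in \S\ref{sec:construction}. Appendix~\ref{app:radial} contains the
computation of the radial solution about which we perturb.

\section{A PDE criterion for quadrature domains}\label{sec:criterion}

The next proposition is an easy case of a classical cutoff argument; compare
\cite[\S2]{KLSS}. Ordinary cutoffs suffice here because $u$ is a square near
the boundary.

\begin{prop}\label{prop:criterion}
Let $D$ be a bounded open set, and let $\mu$ be a finite positive measure with
compact support in $D$. Suppose that $u\in L^1(D)$ satisfies
\[
u\ge0\quad\text{and}\quad Lu=1-\mu\qquad\text{in }D.
\]
Suppose also that there is a smooth real function $v$ on an open set
$N\supset\partial D$ such that $D\cap N=\{v<0\}$ and $u=v^2$ in $D\cap N$. Then
\eqref{eq:ineq} holds, and $D$ is a $k$-quadrature domain for $\mu$.
\end{prop}

\begin{proof}
Shrinking $N$, we may assume that it is bounded and that the hypotheses on $v$
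hold near $\overline N$. Fix a smooth $\beta\colon\mR\to[0,1]$ with $\beta=1$
on $(-\infty,-2]$ and $\beta=0$ on $[-1,\infty)$. Let $\chi_j=\beta(jv)$ in
$D\cap N$ and $\chi_j=1$ in $D\setminus N$. For large $j$ we have
$\chi_j\in C_c^\infty(D)$, and $\chi_j=1$ near any given compact subset of $D$.
Hence
\[
L(\chi_ju)=F_j-\mu,\qquad
F_j=\chi_j+2\nabla\chi_j\cdot\nabla u+u\Delta\chi_j .
\]
On the support of $\nabla\chi_j$ we have $|v|\le2/j$, so that $u=O(j^{-2})$ and
$\nabla u=O(j^{-1})$, while $\nabla\chi_j=O(j)$ and $\Delta\chi_j=O(j^2)$. Thus
the functions $F_j\in C_c^\infty(D)$ are uniformly bounded, and they tend to
$1$ pointwise in $D$.

Let $w$ be as in \eqref{eq:ineq}. The function $w(x)e^{kx_{n+1}}$ has
non-negative Laplacian in $D\times\mR$, so $w$ is locally bounded above. Since
$\Delta w\ge-k^2w$, it follows that $w+K|x|^2$ is subharmonic near $\supp(\mu)$
for some $K>0$ (recall Remark~\ref{rem:rep}). Let $w_\sigma$ be the convolution
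of $w$ with a non-negative radial mollifier supported in $B_\sigma$. For fixed
$j$ and small $\sigma$ we have $Lw_\sigma\ge0$ near $\supp(\chi_j)$, and the
sub-mean value inequality gives $w_\sigma\ge w-K\sigma^2$ on $\supp(\mu)$.
Therefore
\[
0\le\int\chi_ju\,Lw_\sigma\,dx=\int F_jw_\sigma\,dx-\int w_\sigma\,d\mu
\le\int F_jw_\sigma\,dx-\int (w-K\sigma^2)\,d\mu .
\]
Letting $\sigma\to0$ gives $\int F_jw\,dx\ge\int w\,d\mu$, and \eqref{eq:ineq}
follows by dominated convergence as $j\to\infty$. Finally, a metaharmonic
$w\in L^1(D)$ is smooth and hence lies in $L^1(\mu)$, so \eqref{eq:ineq}
applies to both $w$ and $-w$.
\end{proof}

\section{Division with a metaharmonic remainder}\label{sec:division}

In this section $0\le k\le1$ and $0<\tau\le1/4$, and constants $C$ depend only
on $n$ and $\tau$. We use the following two standard facts.

First, since $n>\frac12\dim S$, the Sobolev space $H^n(S)$ embeds in $C(S)$ and
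multiplication is continuous on it (apply \cite[Theorems~4.12 and~4.39]{AF03}
in charts). So if $|p|_*$ denotes a sufficiently large dimensional multiple of
$\norm{(1-\Delta_S)^{n/2}p}_{L^2(S)}$, then
\begin{equation}\label{eq:sobolev}
\sup_S|p|\le|p|_*\qquad\text{and}\qquad |pq|_*\le|p|_*\,|q|_* .
\end{equation}

Second, by \cite[Theorem~5.7]{ABR01}, a homogeneous polynomial $p$ of degree
$m$ has a unique decomposition
\begin{equation}\label{eq:gauss}
p=\sum_{2d+l=m}|x|^{2d}\,Y_l ,
\end{equation}
where $Y_l$ is a homogeneous harmonic polynomial of degree $l$. On $S$ the
terms lie in different eigenspaces of $\Delta_S$, so they are orthogonal and
$|Y_l|_*\le|p|_*$.

\begin{defn}
Let $\cA$ be the space of real power series in the \emph{independent} variables
$x=(x_1,\dots,x_n)$ and $t$,
\[
f=\sum_{j,m\ge0}t^j\,p_{jm}(x),\qquad\text{such that}\qquad
\norm f:=\sum_{j,m\ge0}\tau^j\,4^m\,|p_{jm}|_*<\infty .
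\]
Here $p_{jm}$ is a homogeneous polynomial of degree $m$.
\end{defn}

By \eqref{eq:sobolev}, $\cA$ is a commutative Banach algebra with
$\norm{fg}\le\norm f\,\norm g$. If $b(t)$ has real Taylor coefficients and is
holomorphic near the disc $|t|\le2\tau$, then Cauchy's estimates show that for
every real polynomial $p(x)$,
\begin{equation}\label{eq:scalar}
\norm{b\,p}\le2\,\norm p\,\sup_{|t|\le2\tau}|b(t)| .
\end{equation}

We evaluate elements of $\cA$ on a shell around $S$ by setting
\[
f^\flat(x)=f(x,|x|^2-1),\qquad
x\in\Sigma_\tau:=\{x\in\mR^n:1-\tau<|x|^2<1+\tau\}.
\]

\begin{lem}\label{lem:eval}
The map $f\mapsto f^\flat$ is an algebra homomorphism from $\cA$ into the
real-analytic functions on $\Sigma_\tau$, and
$|f^\flat|+|\nabla f^\flat|\le C\norm f$ on $\overline{\Sigma}_{\tau/2}$.
\end{lem}

\begin{proof}
Let $p$ be a homogeneous polynomial of degree $m$, and let $z\in\mC^n$. Then
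$p(z)$ is the coefficient of $e^{im\alpha}$ in the trigonometric polynomial
\[
\alpha\mapsto p(e^{i\alpha}z+e^{-i\alpha}\bar z)=p\bigl(2\re(e^{i\alpha}z)\bigr).
\]
Hence $|p(z)|\le(2|z|)^m\sup_S|p|$. It follows that the series for $f\in\cA$
converges absolutely and uniformly in
$\{(z,t)\in\mC^n\times\mC:|z|<2,\ |t|<\tau\}$, and that its sum is holomorphic
and bounded by $\norm f$. The gradient bound follows from Cauchy's estimates.
\end{proof}

The remainders in our division will be built from separated solutions. Let
\[
\phi_l(s)=\sum_{j\ge0}\frac{(-k^2s/4)^j}{j!\,(l+\frac n2)_j},\qquad
(\gamma)_j=\gamma(\gamma+1)\cdots(\gamma+j-1).
\]
Since $\Delta(|x|^{2j}Y_l)=4j(l+\frac n2+j-1)|x|^{2j-2}Y_l$, the function
$\phi_l(|x|^2)Y_l(x)$ is metaharmonic. Since $k\le1$ and
$(l+\frac n2)_j\ge1$, we also have
\begin{equation}\label{eq:phi}
|\phi_l(s)-1|\le e^{1/2}-1<\tfrac23\qquad\text{for }s\in\mC,\ |s|\le2 .
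\end{equation}

\begin{prop}\label{prop:division}
There are linear maps $T\colon\cA\to\cA$ and $H$, the latter from $\cA$ to the
bounded metaharmonic functions in $B_{\sqrt2}$, such that
\[
f^\flat=Hf+(t\,Tf)^\flat\quad\text{in }\Sigma_\tau,\qquad
\norm{Tf}+\sup_{B_{\sqrt2}}|Hf|\le C\norm f .
\]
\end{prop}

\begin{proof}
The norm of $\cA$ is an $\ell^1$ sum, and uniform limits of metaharmonic
functions are metaharmonic. So it suffices to treat a single term $f=t^jp$,
with $p$ homogeneous of degree $m$. If $j\ge1$, take $Hf=0$ and $Tf=t^{j-1}p$,
so that $\norm{Tf}=\tau^{-1}\norm f$.

If $j=0$, decompose $p$ as in \eqref{eq:gauss} and put
\[
Hp=\sum_{2d+l=m}\frac{\phi_l(|x|^2)}{\phi_l(1)}\,Y_l,\qquad
Tp=\sum_{2d+l=m}b_{dl}(t)\,Y_l,
\]
where
\[
b_{dl}(t)=\frac1t\Bigl((1+t)^d-\frac{\phi_l(1+t)}{\phi_l(1)}\Bigr).
\]
Then $Hp$ is metaharmonic, and $p=Hp+t\,Tp$ when $1+t=|x|^2$. The function
$b_{dl}$ is entire, because the bracket vanishes at $t=0$. By \eqref{eq:phi} it
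is bounded by $2^d+5$ on the circle $|t|=1$, and hence in the unit disc.
Moreover, $\norm{Y_l}\le4^l|p|_*=16^{-d}\norm p$, and $|Y_l|\le\norm{Y_l}$ in
$B_{\sqrt2}$. Thus \eqref{eq:scalar} and \eqref{eq:phi} give
\[
\norm{Tp}+\sup_{B_{\sqrt2}}|Hp|
\le\sum_{d\ge0}\bigl(2(2^d+5)+5\bigr)16^{-d}\,\norm p\le C\norm p .\qedhere
\]
\end{proof}

\section{Construction of the quadrature domain}\label{sec:construction}

We start from the solution for a point mass and the unit ball, which is written
in terms of Bessel functions in \cite[Example~2.2]{KLSS}. For $0\le k\le1$ let
\[
M(k)=\int_{B_1}\phi_0(|x|^2)\,dx .
\]
This is continuous in $k$, and $\frac13|B_1|\le M(k)\le\frac53|B_1|$ by
\eqref{eq:phi}. The following properties are read off from an explicit formula
in Appendix~\ref{app:radial}.

\begin{lem}\label{lem:radial}
There are $C>0$ and $\tau\in(0,1/4]$, depending only on $n$, such that for each
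$k\in[0,1]$ there is a function $G$, holomorphic in $|s-1|<1$ and real on
$(0,2)$, with the following properties.
\begin{enumerate}
\item[(a)] $G(|x|^2)$ is locally integrable in $B_{\sqrt2}$, and
$L[G(|x|^2)]=1-M(k)\delta_0$ there.
\item[(b)] $G(s)\ge(1-s)^2/200$ for $0<s\le1$, and $|G(s)|\le C$ for
$|s-1|\le3/4$.
\item[(c)] $G(1+t)=a(t)\,t^2$, where $a$ is holomorphic and
$|a(t)-\frac18|\le\frac1{16}$ for $|t|\le2\tau$.
\end{enumerate}
\end{lem}

We use this $\tau$ in the definition of $\cA$. From now on all constants $C$,
and all smallness conditions, depend only on $n$. By (c) and \eqref{eq:scalar},
both $a$ and $1/a$ belong to $\cA$ and have norm at most $C$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: Scaling.}
The function $\rho\mapsto\rho^nM(k\rho)$ is continuous on $[0,1/k]$ and
vanishes at $0$. Its value at $1/k$ is at least $\frac13|B_1|k^{-n}$, which
exceeds $\mu(\mR^n)$ if $c_n$ is small. Hence $\rho^nM(k\rho)=\mu(\mR^n)$ for
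some $\rho\in(0,1/k)$, and $\rho$ is comparable to $\mu(\mR^n)^{1/n}$ by the
bounds on $M$. Replace $k$, $\epsilon$ and $\mu$ by $k\rho$, $\epsilon/\rho$
and $\rho^{-n}\mu(\rho\,\cdot\,)$. If $D$ has the required properties for the
new data, then $\rho D$ has them for the original data. By \eqref{eq:hyp}, the
new values of $k$ and $\epsilon$ are at most $Cc_n$. Choosing $c_n$ small, we
may therefore assume that
\[
0<k\le1,\qquad R(n,k)\ge\tfrac54,\qquad \mu=M(k)\,\nu,
\]
where $\nu$ is a probability measure supported in $B_\epsilon$ and
$\epsilon\le1/8$ is as small as we need.

\medskip

\textbf{Step 2: An approximate solution.}
Since $\frac54+\frac18<\sqrt2$, Lemma~\ref{lem:radial}(a) shows that
\[
U(x)=\int G(|x-y|^2)\,d\nu(y)
\]
belongs to $L^1(B_{5/4})$ and satisfies $LU=1-\mu$ in $B_{5/4}$. We have
$|x-y|^2=|x|^2+q_y(x)$, where the polynomial $q_y(x)=|y|^2-2x\cdot y$ satisfies
$\norm{q_y}\le C\epsilon$ for $|y|\le\epsilon$. Define
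\[
E=\sum_{j\ge1}\frac{G^{(j)}(1+t)}{j!}\int q_y(x)^j\,d\nu(y).
\]
By Lemma~\ref{lem:radial}(b) and Cauchy's estimates,
$|G^{(j)}(1+t)|/j!\le C4^j$ for $|t|\le1/2$. The integral is a polynomial in
$x$ of norm at most $(C\epsilon)^j$. Thus, for small $\epsilon$, the series
converges in $\cA$ by \eqref{eq:scalar}, and Taylor expansion of $G$ about
$|x|^2$ gives
\begin{equation}\label{eq:U}
U=(at^2+E)^\flat\quad\text{in }\Sigma_\tau,\qquad \norm E\le C\epsilon .
\end{equation}

\medskip

\textbf{Step 3: Completing the square.}
Consider the map
\[
\Gamma\colon\cA\to\cA,\qquad \Gamma(g)=\frac1{2a}\,T(E-ag^2).
\]
By Proposition~\ref{prop:division}, there is a dimensional constant $K$ such
that
\[
\norm{\Gamma(g)}\le K(\epsilon+\norm g^2),\qquad
\norm{\Gamma(g_1)-\Gamma(g_2)}\le K\norm{g_1+g_2}\,\norm{g_1-g_2}.
\]
If $4K^2\epsilon<1$, then $\Gamma$ maps the closed ball $\norm g\le2K\epsilon$
into itself and is a contraction there. Let $g$ be its fixed point, and put
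\[
h=H(E-ag^2),\qquad u=U-h .
\]
Then $|h|\le C\epsilon$ and $Lu=1-\mu$ in $B_{5/4}$. Since $T(E-ag^2)=2ag$,
Proposition~\ref{prop:division} says that $h=(E-ag^2-2atg)^\flat$ in
$\Sigma_\tau$. Subtracting this from \eqref{eq:U}, we obtain
\begin{equation}\label{eq:square}
u=\bigl(a\,(t+g)^2\bigr)^\flat\qquad\text{in }\Sigma_\tau .
\end{equation}

\medskip

\textbf{Step 4: Conclusion.}
By Lemma~\ref{lem:eval}, the function $(t+g)^\flat$ is real-analytic and
differs from $|x|^2-1$ by at most $C\epsilon$ in
$C^1(\overline\Sigma_{\tau/2})$. For small $\epsilon$ it is therefore negative
on the inner boundary of $\Sigma_{\tau/2}$ and positive on the outer boundary,
and its radial derivative is positive in between. So for each $\theta\in S$ it
has exactly one zero $r(\theta)\theta\in\Sigma_{\tau/2}$ on the ray through
$\theta$, and $r$ is real-analytic by the implicit function theorem. Also
$\epsilon<r<\frac54\le R(n,k)$. Define $D$ by \eqref{eq:graph}; then
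$\supp(\mu)\subset D$.

In $\Sigma_{\tau/2}$ we have $u=v^2$ by \eqref{eq:square}, where
$v=\sqrt{a^\flat}\,(t+g)^\flat$ is smooth and is negative exactly in
$D\cap\Sigma_{\tau/2}$. In the rest of $D$ we have $|x|^2\le1-\tau/2$, and hence
$|x-y|^2\le1-\tau/4$ for all $y\in\supp(\nu)$ if $\epsilon$ is small. There
Lemma~\ref{lem:radial}(b) gives, almost everywhere,
\[
u=U-h\ge\frac{(\tau/4)^2}{200}-C\epsilon>0 .
\]
Thus $u\ge0$ in $D$, and Proposition~\ref{prop:criterion} with
$N=\Sigma_{\tau/2}$ completes the proof.
\end{proof}

\begin{rem}
Step~4 also shows that $|r-1|\le C\epsilon$. In the original variables,
$\partial D$ thus lies within distance $C\epsilon$ of the sphere of radius
$\rho$ found in Step~1.
\end{rem}

\appendix

\section{The radial solution}\label{app:radial}

\begin{proof}[Proof of Lemma~\ref{lem:radial}]
Write $\phi=\phi_0$. By \eqref{eq:phi}, $\frac13\le|\phi|\le\frac53$ in the
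disc $|s-1|<1$, and $\phi>0$ on $[0,2]$. In this disc define, with principal
branches,
\[
G=\phi\,Q,\qquad
Q(s)=\frac14\int_s^1\frac{1}{\sigma^{n/2}\phi(\sigma)^2}
\int_\sigma^1\xi^{n/2-1}\phi(\xi)\,d\xi\,d\sigma .
\]

(a) On functions of $s=|x|^2$, the operator $L$ acts as
$4s\,\partial_s^2+2n\,\partial_s+k^2$, and it annihilates $\phi$. Hence, away
from the origin,
\[
L[G(|x|^2)]=\frac{4}{s^{n/2-1}\phi}\,\bigl(s^{n/2}\phi^2Q'\bigr)'=1 .
\]
As $s\to0^+$, we have $Q(s)=O(s^{1-n/2})$ if $n\ge3$, and $Q(s)=O(\log(1/s))$
if $n=2$. So $G(|x|^2)$ is integrable near the origin and is $o(|x|^{1-n})$.
The outward flux of its gradient through the sphere $|x|^2=s$ is
\[
2|S|\,s^{n/2}G'(s)\longrightarrow
-\frac{|S|}{2}\int_0^1\xi^{n/2-1}\phi(\xi)\,d\xi=-M(k)
\qquad\text{as }s\to0^+,
\]
where $|S|$ is the area of $S$. Green's formula now gives (a).

(b) For $0<\sigma\le1$ the inner integral is at least
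$\frac13\sigma^{n/2-1}(1-\sigma)$. Therefore, for $0<s\le1$,
\[
G(s)\ge\frac13\cdot\frac14\cdot\frac9{25}\cdot\frac13\int_s^1(1-\sigma)\,d\sigma
=\frac{(1-s)^2}{200}.
\]
In the disc $|s-1|\le3/4$ every factor in the formula for $G$ is bounded in
terms of $n$ alone, so $|G|\le C$ there.

(c) We have $G(1)=G'(1)=0$ and $G''(1)=\frac14$. Thus $a(t)=G(1+t)/t^2$ is
holomorphic in $|t|<1$, with $a(0)=\frac18$. By (b) and the maximum principle,
$|a|\le C$ for $|t|\le3/4$. The Schwarz lemma then gives
$|a(t)-\frac18|\le C|t|$ in this disc, so (c) holds for a small $\tau$
depending only on $n$.
\end{proof}

\end{document}
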